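\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}
\title{Distributed Scheduling in the Multiple Access Channel --
Order Optimality by Counting Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Rayleigh fading uplink with $K$ single-antenna users of power $P$
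and $r$ receive antennas, in which a user transmits whenever its channel norm
exceeds a threshold. Kampeas, Cohen and Gurewitz showed that, under
Zero-Forcing (ZF) detection, this rule attains the optimal sum-rate scaling
$\Theta(r\log(P\log K))$.

In this paper, we give a short first-moment proof of their theorem. Each
interferer costs a user at most one of its $r$ dimensions, and a collision is
just the case in which no dimension is left. A lower bound on the rate which is
linear in the number of remaining dimensions therefore accounts for
interference and collisions at once, and requires only the mean number of
transmitters. The proof also covers Minimum Mean Square Error (MMSE) detection,
and shows that the algorithm is within an absolute constant factor of
centralized scheduling for all $K\ge r$ and all $P>0$.
\end{abstract}

\section{Introduction}\label{sec:intro}
A Base Station (BS) with $r$ antennas can separate up to $r$ simultaneous
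transmissions by linear processing. When the population $K$ is much larger than
$r$, it pays to give each slot to users whose channels are momentarily strong.
A centralized scheduler, however, must first learn all $K$ channels.

A threshold rule avoids this cost: each user compares its own channel norm to a
fixed level and decides alone. The difficulty is that nobody then controls the
number of transmitters or the angles between their channels. Kampeas, Cohen and
Gurewitz \cite[Theorem~2]{kcg} proved that, nevertheless, with a suitable
threshold and a Zero-Forcing (ZF) receiver, the ergodic sum-rate is
$\Theta(r\log(P\log K))$ for large $K$, the same order as under centralized
scheduling. They treated the Minimum Mean Square Error (MMSE) receiver by a
separate, longer analysis.

\subsubsection*{Main Contribution}
We prove this theorem without using the distribution of the number of
transmitters, of the angles, or of the excess over the threshold. The main step
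is the following inequality (Lemma~\ref{lem:lower}). If $k$ users exceed the
threshold $u_k$ on average, then the ZF sum-rate, with collided slots counted
as lost, satisfies
\begin{equation}\label{eq:key}
\cR(u_k)\ \ge\ k\Big(1-\frac kr\Big)\log(1+Pu_k).
\end{equation}
It follows from the concavity of the logarithm, a symmetry of the channel, and
linearity of expectation. Taking $k=r/2$ and estimating the channel gain by its
moment generating function completes the proof.

The resulting Theorem~\ref{thm:main} is stronger than the scaling law. It has
explicit constants and no approximation error, and it determines the sum-rate up
to an absolute factor for every $K\ge r$ and $P>0$. In particular, $r$ and $P$
may vary with $K$.

The paper proceeds as follows. Section~\ref{sec:related} reviews earlier work,
and Section~\ref{sec:prelim} sets up the model and bounds the channel gain.
Section~\ref{sec:alg} proves the theorem, Section~\ref{sec:mmse} transfers it to
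the MMSE receiver, and Section~\ref{sec:conc} concludes.
Appendix~\ref{sec:app}, which is not needed for the theorem, recovers the
asymptotic coefficient obtained in \cite{kcg}.

\section{Related Work}\label{sec:related}
Multi-user diversity goes back to Knopp and Humblet \cite{knopp}. Qin and Berry
\cite{qin} obtained it distributively, by a threshold rule on a collision
channel. For the multi-antenna downlink, the $r\log\log K$ law is attained by
random beams \cite{sharif} and by ZF with nearly orthogonal users
\cite{yoo,bayesteh}; in these schemes the BS makes the final selection. More
recent studies consider threshold access with several cells \cite{lin} and
multi-user diversity under heavy-tailed fading \cite{murin}.

The closest work is \cite{kcg}, from which we take the model, the algorithm and
the statement to be proved. We know of no other proof of that statement. The
argument there conditions on the number of transmitters and replaces its law by
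a Poisson law. The upper bound uses the mean excess over the threshold, derived
from Extreme Value Theory (EVT) and a point process limit. The lower bound
integrates the rate against the density of an angle, evaluates the integral in
closed form, and controls collisions by proving that a Poisson sum is monotone
in $r$. The MMSE analysis adds a bound on the trace of a matrix inverse and
estimates of incomplete gamma functions. None of these steps appears in our
proof. On the other hand, they yield expressions which follow the simulated
rates closely, and our constants are not meant for that purpose.

Several of the ideas below have precedents. Bounding any scheduler by $r$ copies
of the strongest user is standard, and is mentioned in \cite{kcg}, following
\cite{jagannathan}. The bound on an expected maximum via an exponential moment
is textbook material \cite[Sec.~2.5]{blm}, as is the comparison of ZF with MMSE
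\cite[Ch.~8]{tse}. Writing the mean squared distance from a random vector to an
independent subspace as a trace is familiar from random matrix theory, e.g.,
\cite{taovu}. Spending only a fixed fraction of the antennas on nulling was used
to obtain linear growth in $r$ by Hochwald and Vishwanath \cite{hochwald} in the
downlink, and by Jindal, Andrews and Weber \cite{jindal} in ad hoc networks,
the latter through a first-moment bound on the outage probability. What we add
is the observation that a single trace computation pays for both the nulling and
the collisions, which gives \eqref{eq:key}.

\section{Preliminaries}\label{sec:prelim}
In this section, we fix the model of \cite{kcg} and prove the two estimates on
the channel gain that we need. Logarithms are natural.

\subsection{System Model}
There are $K$ single-antenna users and a BS with $r$ antennas, $K\ge r\ge1$. If
the users in a set $\cS$ transmit, the BS receives
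\[
\mathbf{y}=\sum_{i\in\cS}\bh_i x_i+\mathbf{w},
\]
where each $x_i$ has power $P>0$ and $\mathbf{w}\sim\mathcal{CN}(0,I_r)$. The
channels $\bh_1,\dots,\bh_K$ are independent $\mathcal{CN}(0,I_r)$ vectors,
drawn anew in each slot.\footnote{The calculations in \cite{kcg} give
$\|\bh_i\|^2$ the $\chi^2_{2r}$ law, of mean $2r$. That normalization amounts to
replacing $P$ by $2P$ here, and does not affect the scaling law.} User $i$ knows
its own gain $\|\bh_i\|^2$, and the BS knows the channels of the users that
transmit.

\subsection{Multi-User Diversity Via Exponential Moments}
The gain $G=\|\bh_1\|^2$ is a sum of $r$ independent exponential variables of
mean one. Hence
\begin{equation}\label{eq:gain}
\Pr(G>u)\ge \e^{-u}\quad(u\ge0),
\qquad
\E\,\e^{tG}=(1-t)^{-r}\quad(t<1).
\end{equation}
For real $0<k<K$, define $u_k$ by $\Pr(G>u_k)=k/K$. Both the largest gain and the
threshold $u_{r/2}$ will be compared with
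\[
L=\log(2^rK).
\]

\begin{lemma}\label{lem:gain}
We have $\E\max_i\|\bh_i\|^2\le 2L$ and $u_{r/2}\ge L/3$.
\end{lemma}
\begin{proof}
By Jensen's inequality and \eqref{eq:gain},
\[
\exp\Big(\tfrac12\E\max_i\|\bh_i\|^2\Big)
\le \E\sum_{i=1}^K\e^{\|\bh_i\|^2/2}=2^rK,
\]
which is the first claim. For $u=u_{r/2}$, \eqref{eq:gain} and Markov's
inequality give
\[
\e^{-u}\le\Pr(G>u)=\frac r{2K},
\qquad
\frac12\le\Pr(G\le u)\le \e^{u}\,\E\,\e^{-G}=\e^u2^{-r}.
\]
Thus $\e^u\ge 2K/r$ and $\e^u\ge2^{r-1}\ge r$, so
$\e^{3u}\ge(2K/r)\cdot2^{r-1}\cdot r=2^rK$.
\end{proof}

\subsection{Linear Receivers}
For any user $i$, let $\bPi_i$ be the orthogonal projection onto the orthogonal
complement of
\[
W_i=\operatorname{span}\{\bh_\ell:\ \ell\in\cS\setminus\{i\}\}\subseteq\C^r .
\]
When $|\cS|\le r$, the ZF receiver gives user $i\in\cS$ the rate
$\log(1+P\|\bPi_i\bh_i\|^2)$. The MMSE receiver gives it the rate
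$\log(1+P\bh_i^\dagger\bR_i\bh_i)$, where
\begin{equation}\label{eq:R}
\bR_i=\Big(I_r+P\sum_{\ell\in\cS\setminus\{i\}}\bh_\ell\bh_\ell^\dagger\Big)^{-1};
\end{equation}
see \cite[Ch.~8]{tse}. As in \cite{kcg}, a centralized scheduler sees all the
channels and selects at most $r$ users per slot. No receiver can give a user
more than its interference-free rate, so the ergodic sum-rate of every such
scheduler is at most
\[
\cR^\star=\E\max_{|\mathcal{I}|\le r}\ \sum_{i\in\mathcal{I}}
\log\big(1+P\|\bh_i\|^2\big).
\]
We use $\cR^\star$ as the benchmark.

\section{The Distributed Algorithm}\label{sec:alg}
In Algorithm {\scshape TB-Channel-Access} of \cite{kcg}, the transmitting set is
\[
\cS=\{i:\ \|\bh_i\|^2>u_k\},
\]
where $k=\E|\cS|$ is a design parameter. A slot with $|\cS|>r$ is a
\emph{collision} and carries no data. The ergodic sum-rate under ZF detection is
thus
\begin{equation}\label{eq:def}
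\cR(u_k)=\E\Big[\ind{|\cS|\le r}\sum_{i\in\cS}
\log\big(1+P\|\bPi_i\bh_i\|^2\big)\Big].
\end{equation}
Our starting point is that the collision indicator in \eqref{eq:def} is
redundant.

\begin{proposition}\label{prop:rate}
For every $0<k<K$,
\[
\cR(u_k)=\sum_{i=1}^K\E\Big[\ind{i\in\cS}
\log\big(1+P\|\bPi_i\bh_i\|^2\big)\Big].
\]
\end{proposition}
\begin{proof}
The channels are independent and have densities, so almost surely any $r$ of
them span $\C^r$. In a collision, each user has at least $r$ interferers. Hence
$\bPi_i=0$ for every $i$, and all the logarithms vanish.
\end{proof}

We now bound the sum-rate from both sides, beginning with the upper bound.

\begin{lemma}\label{lem:upper}
For every $0<k<K$, we have $\cR(u_k)\le\cR^\star\le r\log(1+2PL)$.
\end{lemma}
\begin{proof}
The first inequality follows from \eqref{eq:def}, as
$\|\bPi_i\bh_i\|\le\|\bh_i\|$. For the second, note that
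$\cR^\star\le r\,\E\log(1+P\max_i\|\bh_i\|^2)$, and apply Jensen's inequality
and Lemma~\ref{lem:gain}.
\end{proof}

\begin{lemma}\label{lem:lower}
For every $0<k<K$, we have $\cR(u_k)\ge k(1-k/r)\log(1+Pu_k)$.
\end{lemma}

The three factors have a direct meaning. On average, $k$ users transmit. Each of
them keeps, on average, at least a fraction $1-k/r$ of the dimensions. Each
would have a rate of at least $\log(1+Pu_k)$ if it were alone.

\begin{proof}
Let $\bz_i=\ind{i\in\cS}\,\bh_i/\|\bh_i\|$. Changing the sign of one coordinate
of $\bh_i$, or permuting its coordinates, preserves both its law and its norm.
Hence the matrix $\E[\bz_i\bz_i^\dagger]$ has zero off-diagonal entries and
equal diagonal entries. Its trace is $\Pr(i\in\cS)=k/K$, so
\begin{equation}\label{eq:iso}
\E[\bz_i\bz_i^\dagger]=\frac{k}{Kr}\,I_r .
\end{equation}
Therefore,
\begin{align*}
\cR(u_k)
&\stackrel{(a)}{\ge}\sum_{i=1}^K\E\log\big(1+Pu_k\|\bPi_i\bz_i\|^2\big)\\
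&\stackrel{(b)}{\ge}\log(1+Pu_k)\sum_{i=1}^K\E\|\bPi_i\bz_i\|^2\\
&\stackrel{(c)}{=}\log(1+Pu_k)\sum_{i=1}^K\frac{k}{Kr}\,\E\tr\bPi_i\\
&\stackrel{(d)}{\ge}\log(1+Pu_k)\,\frac kr\,(r-k).
\end{align*}
Step (a) is Proposition~\ref{prop:rate}, together with $\|\bh_i\|^2>u_k$ for
$i\in\cS$. Step (b) is the concavity inequality
\begin{equation}\label{eq:chord}
\log(1+\theta x)\ge\theta\log(1+x),\qquad 0\le\theta\le1,\quad x\ge0 .
\end{equation}
For (c), write $\|\bPi_i\bz_i\|^2=\tr(\bPi_i\bz_i\bz_i^\dagger)$. Since each user
decides alone, $\bPi_i$ is a function of $(\bh_\ell)_{\ell\ne i}$, while $\bz_i$
is a function of $\bh_i$. The two are thus independent, and \eqref{eq:iso}
applies. Step (d) holds because
$\tr\bPi_i=r-\dim W_i\ge r-|\cS|$ and $\E|\cS|=k$.
\end{proof}

Together, the lemmas give the main result. Its last assertion is
\cite[Theorem~2]{kcg}, with explicit absolute constants.

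\begin{theorem}\label{thm:main}
For all $K\ge r\ge1$ and $P>0$, with $L=\log(2^rK)$,
\begin{equation}\label{eq:main}
\frac r4\log\Big(1+\frac{PL}3\Big)
\le\cR(u_{r/2})\le\sup_{0<k<K}\cR(u_k)\le\cR^\star\le r\log(1+2PL).
\end{equation}
In particular, $\cR(u_{r/2})\ge\cR^\star/24$. If $K\ge\max\{2^r,\e^{9/P}\}$, all
the terms in \eqref{eq:main} lie between
\[
\frac r8\log(P\log K)\qquad\text{and}\qquad 2r\log(P\log K).
\]
Thus {\scshape TB-Channel-Access} with a ZF receiver has ergodic sum-rate
$\Theta(r\log(P\log K))$ for large $K$, both for $k=r/2$ and when $k$ is
optimized.
\end{theorem}
\begin{proof}
The first inequality in \eqref{eq:main} is Lemma~\ref{lem:lower} with $k=r/2$,
combined with $u_{r/2}\ge L/3$. The last two are Lemma~\ref{lem:upper}. The
factor $24$ follows from \eqref{eq:chord} with $\theta=1/6$ and $x=2PL$.

Finally, let $K\ge\max\{2^r,\e^{9/P}\}$ and $s=P\log K$. Then $s\ge9$ and
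$s\le PL\le2s$. Hence $1+PL/3\ge s/3\ge\sqrt s$ and $1+2PL\le1+4s\le s^2$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:lower} requires neither Gaussian nor identically distributed
channels. Suppose that the channels are independent, and that each has a density
which is invariant under sign changes and permutations of the coordinates. Let
user $i$ have its own threshold $u^{(i)}\ge0$, exceeded with probability $p_i$,
and put $k=\sum_ip_i$. The same proof, with $p_i$ in place of $k/K$, shows that
the ergodic rate of user $i$ is at least $p_i(1-k/r)\log(1+Pu^{(i)})$.
\end{remark}

\begin{remark}
In the feedback variant studied in \cite{kcg}, the BS resolves a collision by
retaining $r$ of the contenders. This only adds non-negative terms to
\eqref{eq:def}, and still serves at most $r$ users per slot. The sum-rate is then
between $\cR(u_k)$ and $\cR^\star$, so Theorem~\ref{thm:main} holds for this
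variant too.
\end{remark}

\section{MMSE Receiver}\label{sec:mmse}
Let $\cR_{\mathrm{MMSE}}(u_k)$ be given by \eqref{eq:def}, with
$\bh_i^\dagger\bR_i\bh_i$ in place of $\|\bPi_i\bh_i\|^2$. As in \cite{kcg},
collided slots are still counted as lost. Since our upper bound ignores
interference altogether, a slot-by-slot comparison suffices.

\begin{corollary}\label{cor:mmse}
For every $0<k<K$, we have $\cR(u_k)\le\cR_{\mathrm{MMSE}}(u_k)\le\cR^\star$.
Hence Theorem~\ref{thm:main} holds under MMSE detection, with the same
constants.
\end{corollary}
\begin{proof}
By \eqref{eq:R}, $\bR_i$ is Hermitian, has its eigenvalues in $(0,1]$, and acts
as the identity on $W_i^\perp$. Therefore
$\|\bPi_i\bh_i\|^2\le\bh_i^\dagger\bR_i\bh_i\le\|\bh_i\|^2$.
\end{proof}

\section{Conclusion}\label{sec:conc}
We gave an elementary proof that threshold access with a linear receiver attains
the $\Theta(r\log(P\log K))$ scaling law of \cite{kcg}. When $r/2$ users transmit
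on average, each keeps on average at least half of its dimensions, collisions
included, and hence at least half of the rate guaranteed by the threshold. As the
argument takes no limits, order optimality holds for every power and as soon as
there are as many users as antennas.

\appendix
\section{Appendix: The Leading Coefficient}\label{sec:app}
Theorem~2 of \cite{kcg} specifies no constants, but its proof obtains the
asymptotic coefficient $r/\e$ in the lower bound by taking $k=r$, a value at
which Lemma~\ref{lem:lower} gives nothing. For completeness, we recover this and
treat every fixed $k$. Let
\[
F(t)=\e^{-t}\sum_{n=0}^{r-1}\frac{t^n}{n!}=\Pr(G>t).
\]
The quantity $kF(k)$ is the Poisson sum in \cite[Lemma~2]{kcg}. It is also the
throughput of slotted ALOHA with a receiver that resolves up to $r$ packets
\cite{zhang}.

\begin{proposition}
Fix $r$, $P$ and $k>0$. As $K\to\infty$, both $\cR(u_k)$ and
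$\cR_{\mathrm{MMSE}}(u_k)$ equal $(kF(k)+o(1))\log(P\log K)$. Moreover,
$rF(r)\ge r/\e$.
\end{proposition}
\begin{proof}
The number $N=|\cS\setminus\{1\}|$ is independent of $\bh_1$ and is binomial with
parameters $K-1$ and $k/K$. Hence $q_K=\Pr(N<r)\to F(k)$.

By \eqref{eq:gain}, $\E[\e^{G/2}\mid G>u_k]\le2^rK/k$. The symmetry between the
users and two applications of Jensen's inequality give
\[
\cR_{\mathrm{MMSE}}(u_k)\le kq_K\,\E[\log(1+PG)\mid G>u_k]
\le kq_K\log\big(1+2P\log(2^rK/k)\big).
\]
For the lower bound, fix $\bh_2,\dots,\bh_K$ with $N<r$, and a unit vector
$v\in W_1^\perp$. Then $\|\bPi_1\bh_1\|\ge|v^\dagger\bh_1|$. Given $1\in\cS$, the
law of $\bh_1$ is still unitarily invariant, so its direction is uniform. Since
$u_k\ge\log(K/k)$ by \eqref{eq:gain}, we obtain
\[
\cR(u_k)\ge kq_K\,\E\log\big(1+P\alpha\log(K/k)\big),
\]
where $\alpha$ is the squared modulus of one coordinate of a uniform unit vector
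in $\C^r$. The law of $\alpha$ does not depend on $K$, and $\alpha>0$ almost
surely. Divide both bounds by $\log(P\log K)$ and apply Fatou's lemma to the
second. As $\cR(u_k)\le\cR_{\mathrm{MMSE}}(u_k)$, the first claim follows.

The second claim is the classical $1/\e$ bound for distributions with increasing
hazard rate \cite[Ch.~2]{barlow}, whose proof we recall. The function
\[
-\frac{F'(t)}{F(t)}=\Big(\sum_{n=0}^{r-1}\frac{(r-1)!}{n!}\,t^{\,n-r+1}\Big)^{-1}
\]
is non-decreasing on $(0,\infty)$, so $\log F$ is concave. Since $\E G=r$ and
$F(G)$ is uniform on $(0,1)$, Jensen's inequality gives
$\log F(r)\ge\E\log F(G)=-1$.
\end{proof}

\end{document}
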